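\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{On the canonical map of irregular surfaces with $p_g<\binom q2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a minimal complex surface of general type with irregularity $q\ge 5$ and no irrational pencil of genus $\ge 2$. Suppose that the $2$-forms of $S$ are generated by its $1$-forms, as is automatic when $p_g=2q-3$. We prove that the canonical map is birational if $p_g<(3q^2-2q)/8$. If the Albanese variety has commutative endomorphism ring, the same holds for $p_g<\binom q2$, and this bound is sharp.

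In the same ranges, with no assumption on the $2$-forms, we show that the canonical map has degree at most $2$, provided that the Albanese variety is not isogenous to a power of an elliptic curve.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On an irregular surface of general type $S$, part of the canonical system comes from the $1$-forms, through the wedge product
$$w\colon \textstyle\bigwedge^2H^0(\Omega^1_S)\to H^0(K_S).$$
If $S$ has no irrational pencil of genus $\ge 2$, then the Castelnuovo--de Franchis theorem shows that $w$ has rank at least $2q-3$. One would like to know when these sections suffice to make the canonical map birational.

The question has been studied for the smallest value $p_g=2q-3$, where $w$ is necessarily surjective (cf. \cite{BNP}, \cite{MP1}). For $q=4$ there are the surfaces of Schoen \cite{Sc}, and the general one has canonical map of degree $2$ \cite{CMR}. Mendes Lopes, Pardini and Pirola excluded the case $q=5$ in \cite{MPP1}, and proved in \cite[Theorem 6.1]{MPP2} that for $q\ge 6$ the canonical map is birational. Starting from this theorem, Du and Ling \cite{DL} have recently shown that $p_g=2q-3$ does not occur for $q\ge 6$ either. These arguments are tied to the equality $p_g=2q-3$.

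Here we extend the birationality theorem to a range that is quadratic in $q$. Let $S$ be minimal, with $q\ge 5$ and no irrational pencil of genus $\ge 2$, and suppose that
$$p_g<\binom q2-\binom{\lfloor q/2\rfloor}2,\qquad\text{or that}\quad p_g<\binom q2 \ \text{ and $\End(\Alb(S))$ is commutative.}$$
The first bound is at least $(3q^2-2q)/8$. We prove that \emph{the canonical map of $S$ is birational if $w$ is surjective, and more generally if its cokernel has dimension less than $(q-4)/3$} (Theorem \ref{thm:main}). The second bound is optimal for every $q$, as the symmetric square of a very general hyperelliptic curve shows.

We also obtain a result with no assumption on the cokernel of $w$. In the same ranges, if $\Alb(S)$ is not isogenous to a power of an elliptic curve, then \emph{the canonical map has degree at most $2$}. Moreover, degree $2$ requires $K_S^2\le 8\chi(S)$ and an involution acting as $-1$ on the $1$-forms (Theorem \ref{thm:two}).

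The natural statement would be that $q\ge 5$ and $p_g<\binom q2$ always imply birationality. We have not been able to prove it without the extra assumptions above. We also know no surface that satisfies all the hypotheses of Theorem \ref{thm:main}. It may thus be read as a lower bound for $p_g$ when the canonical map is not birational, and in the commutative case this bound is attained.

The proofs concern the Gauss map, namely the map given by the image of $w$. After some auxiliary results (\S 2), we set it up in \S 3. As in Beauville's study of the canonical map \cite{Be}, there are two cases, according to whether the trace of the $2$-forms vanishes or not. In the first case (\S 4), Hodge theory on the Galois closure shows that the kernel of $w$ is small. The use of vanishing traces on a Galois closure comes from \cite{BPS}, and the study of products of $1$-forms through Hermitian matrices from \cite{CP}. In the second case (\S 5) we prove an inequality of Castelnuovo type that involves both Chern classes of the tautological bundle. It uses the curves $\al\wedge\be=0$, as in \cite{MP2}, and products of sections on the zero set of a $1$-form, in the spirit of \cite{Re}. The main theorems are deduced in \S 6.
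\smallskip

\noindent{\bf Notation and conventions:} We work over $\C$. An \emph{irrational pencil of genus $b$} is a fibration onto a curve of genus $b>0$. For a surface $S$ we write $p_g$, $q$ and $\chi=p_g-q+1$ for the usual invariants, $a\colon S\to A$ for the Albanese map and $\varphi$ for the canonical map. We set
$$V:=H^0(\Omega^1_S),\quad U:=\operatorname{Im}w,\quad p:=\dim U,\quad e:=p_g-p,\quad \chi_0:=p-q+1=\chi-e.$$
We regard $\bigwedge^2V$ as the space of skew tensors in $V\otimes V$.

\section{Auxiliary results}

\subsection{Special linear series}

\begin{lem}\label{lem:curve}
Let $L$ be a special, base point free line bundle of degree $n$ on a smooth curve. Assume that $h^0(L)=r+1$ and that $|L|$ is birational. Then $n\ge 2r$, and:
\begin{enumerate}
\item if $2L$ is special, then $n\ge 3r-1$;
\item if $2L$ is not special, then $n\ge 2r-1+h^1(L)$.
\end{enumerate}
\end{lem}
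\begin{proof}
Clifford's theorem gives $n\ge 2r$, so $h^0(2L)\ge 3r$ by Castelnuovo's estimate \cite[Ch.~III, \S 2]{ACGH}. Now (1) is Clifford's theorem for $2L$. In case (2) we have $h^0(2L)=r+1-h^1(L)+n$ by Riemann--Roch.
\end{proof}

\subsection{Functions on a finite set}
Let $Z$ be a finite set and let $W\subseteq\C^Z$ be a space of functions with no common zero. Denote by $W^2$ the span of the products of two elements of $W$. The functions $f$ with $fW^2\subseteq W^2$ form a subalgebra of $\C^Z$. Hence they are the functions that are constant on the parts of a partition of $Z$, and we call these parts \emph{blocks}. The space $W^2$ is the direct sum of the spaces $(W|_B)^2$, as $B$ runs over the blocks.

The analogue of Kneser's theorem proved by Mirandola and Z\'emor \cite{MZ} states that $\dim W^2\ge 2\dim W-m$, where $m$ is the number of blocks. Applying it to each block gives:

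\begin{lem}\label{lem:kneser}
$\dim W^2\ge \sum_B(2\dim W|_B-1)$.
\end{lem}

\subsection{Self-adjoint operators}
The second part of the next lemma is an argument of Perron--Frobenius type.

\begin{lem}\label{lem:operators}
Let $M_1,\dots,M_r$ be self-adjoint operators on a Hermitian space $V$ of dimension $q$, and let $N\subseteq V\otimes V$ be the kernel of $1-\sum_l M_l\otimes M_l$. Assume that $N$ contains no nonzero tensor of the form $u\otimes v-v\otimes u$.
\begin{enumerate}
\item If the $M_l$ commute, then $N\cap\bigwedge^2V=0$.
\item If $\sum_l\tr(M_lBM_lB)\le\tr(B^2)$ for every self-adjoint $B$, then $\dim (N\cap\bigwedge^2V)\le\binom{\lfloor q/2\rfloor}2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $V$ as an orthogonal sum of subspaces $V_s$ that are invariant and irreducible under the $M_l$. Then $N=\bigoplus N_{st}$ with $N_{st}\subseteq V_s\otimes V_t$, and exchanging the factors maps $N_{st}$ onto $N_{ts}$. Therefore
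\begin{equation}\label{eq:count}
\dim (N\cap{\textstyle\bigwedge^2}V)=\sum_{s<t}\dim N_{st}+\sum_s\dim (N_{ss}\cap{\textstyle\bigwedge^2}V_s).
\end{equation}
By assumption $N_{st}=0$ if $s\ne t$ and $\dim V_s=\dim V_t=1$. This proves (1).

For (2), write a nonzero $J\in N_{st}$ as $\sum_a c_au_a\otimes v_a$, with $c_a>0$ and with orthonormal systems $(u_a)$ in $V_s$ and $(v_a)$ in $V_t$. Set $B=\sum c_a\langle\,\cdot\,,u_a\rangle u_a$ and $B'=\sum c_a\langle\,\cdot\,,v_a\rangle v_a$. Then
\begin{align*}
\|J\|^2&=\sum_{l,a,b}c_ac_b\langle M_lu_a,u_b\rangle\langle M_lv_a,v_b\rangle\\
&\le\frac12\sum_l\bigl(\tr(M_lBM_lB)+\tr(M_lB'M_lB')\bigr)\le\frac12\bigl(\tr B^2+\tr B'^2\bigr)=\|J\|^2.
\end{align*}
So the semipositive quadratic form $\tr (B^2)-\sum\tr(M_lBM_lB)$ vanishes at $B$, which gives $B=\sum M_lBM_l$. Since $B\ge0$, its kernel is invariant under the $M_l$, and hence so is its image. Thus the $u_a$ span $V_s$, and in the same way the $v_a$ span $V_t$. Every nonzero element of $N_{st}$ is therefore an invertible square matrix. It follows that $\dim N_{st}\le 1$, and that $N_{st}=0$ unless $\dim V_s=\dim V_t$.

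Let $n$ be the number of summands of dimension $\ge 2$, and $n'$ the number of summands with $N_{ss}\cap\bigwedge^2V_s\neq0$. The latter have dimension $\ge 4$ by assumption, so $2(n+n')\le q$. The sum \eqref{eq:count} is at most $\binom n2+n'\le\binom{n+n'}2$.
\end{proof}

\section{The Gauss map}

From now on $S$ is a minimal surface of general type with $q\ge3$ and no irrational pencil of genus $\ge2$. By the Castelnuovo--de Franchis theorem,
\begin{equation}\label{eq:cdf}
\al\wedge\be\ne0\quad\text{for all linearly independent }\al,\be\in V.
\end{equation}
In particular $p\ge 2q-3$, so that $\chi_0>0$, and $a(S)$ is a surface. This surface is not abelian, since $q\ge 3$. Nor is it invariant under an elliptic curve of $A$, since the quotient would be a curve of genus $\ge q-1$. Hence the Gauss map
$$\psi\colon S\dashrightarrow G(2,V^*),\qquad x\mapsto da(T_xS),$$
is generically finite \cite[\S 4]{GH}. In the Pl\"ucker embedding $\psi$ is the map given by $U$. So it factors through $\varphi$, and $\varphi$ is birational whenever $\psi$ is.

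Let $Y$ be a desingularization of the image of $\psi$. Let $Q$ be the rank two quotient of $V\otimes\OO_Y$ pulled back from the Grassmannian, and set $H:=\det Q$. Then $U\subseteq H^0(H)$ is base point free and birational. Choose a sequence of blow ups $\mu\colon\tilde S\to S$ such that $\psi$ induces a morphism $\pi\colon\tilde S\to Y$, and put $d:=\deg\pi$. We have
$$\mu^*K_S=\pi^*H+F,$$
where $F\ge0$ is the fixed part of $\mu^*|U|$. The evaluation of $1$-forms factors through an injection $\pi^*Q\to\Omega^1_{\tilde S}$, so $H^0(Q)=V$.

\begin{lem}\label{lem:scalar}
Let $P$ be an endomorphism of $V$ that preserves the subspace $V_x=\{\al:\al(x)=0\}$ for general $x\in S$. Then $P$ is a scalar.
\end{lem}
\begin{proof}
After subtracting an eigenvalue we may assume that $\ker P\ne0$. For general $x$, the endomorphism induced on $V/V_x=\Omega^1_{S,x}$ then has rank $\le1$. By \eqref{eq:cdf} we get $\dim P(V)\le1$. So $\dim\ker P\ge2$, and $\ker P$ surjects onto $V/V_x$ by \eqref{eq:cdf} again. Hence $P(V)\subseteq V_x$ for general $x$, and $P=0$.
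\end{proof}

Since $V$ generates $Q$, the zero scheme $Z\subset Y$ of a general $\al\in V$ consists of $c_2(Q)$ reduced points, lying in any prescribed dense open subset of $Y$.

\begin{lem}\label{lem:zeros}
We have $H^0(\mathcal I_Z(H))=\al\wedge V$. Hence $\dim U|_Z=\chi_0$ and $c_2(Q)\ge\chi_0$.
\end{lem}
\begin{proof}
In view of the sequence $0\to\OO_Y\to Q\to\mathcal I_Z(H)\to0$, it suffices to show that $H^1(\OO_Y)\to H^1(Q)$ is injective. Composing with the map to $H^1(\Omega^1_{\tilde S})$, we are reduced to showing that the class of $\al\wedge\bar\be$ is nonzero for $0\ne\be\in V$. This is clear if $\be$ is proportional to $\al$. Otherwise $\int\al\wedge\bar\be\wedge\bar\al\wedge\be\ne0$ by \eqref{eq:cdf}.
\end{proof}

\begin{lem}\label{lem:noether}
$12\chi\ge d\,(H^2+c_2(Q))+\pi^*H\cdot F$.
\end{lem}
\begin{proof}
As $K_S$ is nef, $K_S^2\ge\mu^*K_S\cdot\pi^*H=dH^2+\pi^*H\cdot F$.

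Let $\al\in V$ be general and let $D\ge 0$ be the divisorial part of its zero scheme on $S$. It is supported on the finitely many curves along which $V$ does not generate $\Omega^1_S$. By the generality of $\al$, all $1$-forms vanish on the support of $D$. Thus $a$ contracts $D$, and $D^2\le0$. The zero scheme of $\al$ as a section of $\Omega^1_S(-D)$ is finite, of length $c_2(S)-K_SD+D^2\le c_2(S)$, and it contains the $d\,c_2(Q)$ points lying over $Z$. So $c_2(S)\ge d\,c_2(Q)$, and we conclude by Noether's formula.
\end{proof}

The trace $\pi_*$ on rational $2$-forms is $\C(Y)$-linear, and the ratio of two elements of $U$ belongs to $\C(Y)$. Hence $\pi_*\colon U\to H^0(K_Y)$ is either zero or injective. In the first case we say that $\psi$ \emph{has zero trace}. In the second case the trace is multiplication by a nonzero rational section of $K_Y-H$. This section is regular, because $U$ generates $H$.

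\section{Gauss maps with zero trace}

The aim of this section is the following bound.

\begin{thm}\label{thm:zerotrace}
Assume that $\psi$ has zero trace.
\begin{enumerate}
\item If $\End(A)$ is commutative, then $w$ is injective.
\item If $A$ is not isogenous to a power of an elliptic curve, or if $3e<q-4$, then $\dim\ker w\le\binom{\lfloor q/2\rfloor}2$.
\end{enumerate}
\end{thm}

\subsection{The Galois closure}
Let $X$ be a smooth projective model of the Galois closure of $\C(S)/\C(Y)$. We choose it so that the Galois group $G$ acts biregularly and the $d$ conjugate maps $f_1,\dots,f_d\colon X\to S$ are morphisms. We view $G$ as a transitive group of permutations of $\{1,\dots,d\}$, and write $\al_j:=f_j^*\al$ for $\al\in H^1(S,\C)$.

The maps $\psi\circ f_j$ coincide. So at a general point $x\in X$, with image $y\in Y$, \emph{all the maps $V\to\Omega^1_{X,x}$, $\al\mapsto\al_j(x)$, factor through the same quotient $Q_y$.}

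The zero trace condition says that the alternating map
$$\Theta\colon H^1(S,\Q)\times H^1(S,\Q)\to H^2(X,\Q),\qquad\Theta(\al,\be)=\sum_j\al_j\wedge\be_j,$$
vanishes on $V\times V$ after extension of scalars. Fix a $G$-invariant K\"ahler class $\omega$ on $X$ with $\omega^2=1$. By the Hodge index theorem, its orthogonal complement in $H^{1,1}(X,\R)$ has a basis $(\epsilon_l)$ with $\epsilon_l\epsilon_{l'}=-\delta_{ll'}$. For $\al,\be\in V$ write
\begin{equation}\label{eq:theta}
\theta(\al,\be):=i\,\Theta(\al,\bar\be)=\langle\al,\be\rangle\,\omega+\sum_l\langle M_l\al,\be\rangle\,\epsilon_l .
\end{equation}
This defines a positive definite Hermitian product on $V$ and self-adjoint operators $M_l$. Let $N$ be the kernel of $1-\sum M_l\otimes M_l$.

\begin{lem}\label{lem:N}
$N\cap\bigwedge^2V=\ker w$.
\end{lem}
\begin{proof}
Let $J\mapsto J_{jk}$ be the linear map $V\otimes V\to H^0(K_X)$ that sends $\al\otimes\be$ to $\al_j\wedge\be_k$. We have
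$$\sum_{j,k}\int_X\al_j\wedge\be_k\wedge\overline{\al'_j\wedge\be'_k}=\theta(\al,\al')\cdot\theta(\be,\be'),$$
and therefore
$$\sum_{j,k}\int_XJ_{jk}\wedge\overline{J_{jk}}=\Bigl\langle\bigl(1-\sum_lM_l\otimes M_l\bigr)J,\,J\Bigr\rangle.$$
Thus the operator is semipositive, and $J\in N$ if and only if all the $J_{jk}$ vanish. Let $J$ be skew. If $J_{11}=0$, then $w(J)=0$. Conversely, if $w(J)=0$, then the image of $J$ in $\bigwedge^2Q_y\subset Q_y\otimes Q_y$ is zero, and so all the $J_{jk}$ vanish.
\end{proof}

By \eqref{eq:cdf}, the $M_l$ satisfy the standing assumption of Lemma \ref{lem:operators}.

\begin{proof}[Proof of Theorem \ref{thm:zerotrace} (1)]
Fix a polarization $E$ of $H^1(S,\Q)$. If $\ell$ is a linear form on $H^2(X,\Q)$, then $\ell\circ\Theta$ is rational and vanishes on $V\times V$. Hence it equals $E(u\,\cdot\,,\cdot)$ for an endomorphism $u$ of the Hodge structure $H^1(S,\Q)$, that is, for some $u\in\End(A)\otimes\Q$. By linearity, the same holds for real $\ell$ with $u\in\End(A)\otimes\R$. Let $u_0$ and $u_l$ correspond to intersection with $\omega$ and with $-\epsilon_l$. Then $M_l$ is the restriction of $u_0^{-1}u_l$ to $V$. So the $M_l$ commute, and Lemmas \ref{lem:operators} and \ref{lem:N} give $\ker w=0$.
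\end{proof}

\subsection{An application of the index theorem}

\begin{lem}\label{lem:lambda}
There are numbers $\lambda_{jk}\in\C$ such that
$$d\int_Xi\,\al_j\wedge\bar\be_k\wedge\omega=\lambda_{jk}\langle\al,\be\rangle\qquad\text{for all }\al,\be\in V.$$
They satisfy $\lambda_{kj}=\bar\lambda_{jk}$ and depend only on the $G$-orbit of $(j,k)$. If $\lambda_{jk}$ is not real, then it is quadratic over $\Q$ and $A$ is isogenous to a power of an elliptic curve.
\end{lem}
\begin{proof}
Let $G_k$ be the stabilizer of $k$, so that $f_k^*$ identifies $H^1(S,\Q)$ with $H^1(X,\Q)^{G_k}$. Define an endomorphism $P$ of the Hodge structure $H^1(S,\Q)$ by requiring $(P\al)_k$ to be the average of $\al_j$ under $G_k$. Since $\omega$ is invariant, the left hand side of the formula equals $\langle P\al,\be\rangle$.

If $\al\in V$ and $\al_k$ vanishes at a general point of $X$, then all of $\al_1,\dots,\al_d$ vanish there, and so does $(P\al)_k$. By Lemma \ref{lem:scalar}, $P$ acts on $V$ as a scalar $\lambda=\lambda_{jk}$. The symmetry properties follow from the formula.

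If $\lambda\notin\R$, then $P$ has minimal polynomial $(t-\lambda)(t-\bar\lambda)$ and its eigenspaces are $V$ and $\bar V$. Hence $H^1(S,\Q)$ is a vector space over the quadratic field $\Q(\lambda)$, and its lines are mutually isomorphic Hodge substructures of rank $2$.
\end{proof}

\begin{lem}\label{lem:real}
If all the $\lambda_{jk}$ are real, then $\dim\ker w\le\binom{\lfloor q/2\rfloor}2$.
\end{lem}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:operators} (2). Let $B$ be self-adjoint, with an orthonormal basis of eigenvectors $\al^s$ and eigenvalues $b_s$. Consider the classes
$$B_{jk}:=i\sum_sb_s\,\al^s_j\wedge\overline{\al^s_k}\in H^{1,1}(X).$$
They satisfy $\overline{B_{jk}}=B_{kj}$. Reordering the factors and using \eqref{eq:theta}, we find
\begin{align*}
\sum_{j,k}B_{jk}^2&=\sum_{s,t}b_sb_t\,\Theta(\al^s,\al^t)\cdot\overline{\Theta(\al^s,\al^t)}=0,\\
\sum_{j,k}B_{jk}B_{kj}&=-\sum_{s,t}b_sb_t\,\theta(\al^s,\al^t)\cdot\theta(\al^t,\al^s)=\sum_l\tr(M_lBM_lB)-\tr(B^2).
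\end{align*}
The real class $I_{jk}:=i(B_{jk}-B_{kj})$ is orthogonal to $\omega$, because $\lambda_{jk}=\lambda_{kj}$. The index theorem then gives
$$0\ge\sum_{j,k}I_{jk}^2=2\sum_{j,k}B_{jk}B_{kj},$$
which is the required inequality.
\end{proof}

Together with Lemmas \ref{lem:lambda} and \ref{lem:real}, the next lemma completes the proof of Theorem \ref{thm:zerotrace}.

\begin{lem}\label{lem:cyclic}
If $3e<q-4$, then all the $\lambda_{jk}$ are real.
\end{lem}
\begin{proof}
Assume that some $\lambda_{jk}$ is not real.
\smallskip

\noindent{\bf Step 1:} {\em $G$ is cyclic of order $d=3$ or $4$ and acts faithfully on $V$ by scalars.}

We have $H^2\ge p-2$, so Lemmas \ref{lem:zeros} and \ref{lem:noether} give $12(\chi_0+e)\ge d(2\chi_0+q-3)$. For $d\ge6$ this would imply $2e\ge q-3$. Hence $d\le5$.

No element of $G$ exchanges $j$ and $k$, since $\lambda_{jk}\ne\lambda_{kj}$. The only transitive groups of degree $\le5$ with this property are the cyclic groups of order $3$, $4$ and $5$. Indeed, the others contain $\mathfrak S_2$, $\mathfrak S_3$, the regular Klein group or the dihedral group of order $10$, and each of these exchanges any two letters.

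So $X$ is birational to $S$, the group $G$ acts on $S$, and the $\lambda_{jk}$ are the scalars by which its elements act on $V$. A generator acts by a non real $d$-th root of unity that is quadratic over $\Q$. This proves the claim.
\smallskip

\noindent{\bf Step 2:} {\em $(d-2)\,\pi^*H\cdot F\ge d\,(H^2-K_YH)$.}

We may assume that $G$ acts on $\tilde S$. Let $\Delta$ be the sum of the irreducible curves $D\subset\tilde S$ with $\pi^*H\cdot D>0$ along which $\pi$ ramifies. Such a $D$ is fixed pointwise by a nontrivial element of $G$. By Step 1 all $1$-forms restrict to zero on $D$, so $D$ is contracted by the Albanese map.

If $\mu(D)$ is a curve, it therefore lies in the base locus of $|U|$. If $\mu(D)$ is a point, it is a base point because $\pi^*H\cdot D>0$. Hence $\Delta\le F$. The Hurwitz formula now gives
$$dH^2+\pi^*H\cdot F\le K_{\tilde S}\cdot\pi^*H\le dK_YH+(d-1)\,\pi^*H\cdot F .$$

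\noindent{\bf Step 3:} {\em End of proof.}

Let $L$ be the restriction of $H$ to a general curve of $|H|$, and write $h^0(L)=r+1$. Then $r\ge p-2$, $\deg L=H^2\ge r$ and $H^2-K_YH=2\chi(L)$. Put $t:=\max\{0,\chi(L)\}$, so that $t\ge r+1-h^1(L)$. By Step 2 and Lemmas \ref{lem:zeros} and \ref{lem:noether},
$$\frac{12\chi}d\ge H^2+\frac{2t}{d-2}+\chi_0 .$$
We have $H^2+t\ge2r$ and $H^2+2t\ge3r-1$. This is clear if $L$ is not special, and follows from Lemma \ref{lem:curve} otherwise.

For $d=4$ we get $3\chi\ge2p-4+\chi_0$, that is, $3e\ge2q-6$. For $d=3$ we get $4\chi\ge3p-7+\chi_0$, that is, $4e\ge3q-10$. Both contradict $3e<q-4$.
\end{proof}

\section{A Castelnuovo type inequality}

In this section we assume that the trace of $\psi$ is not zero, and we fix a nonzero section $\varepsilon\in H^0(K_Y-H)$.

\begin{thm}\label{thm:castelnuovo}
\begin{enumerate}
\item If $q\ge6$, then $H^2+c_2(Q)\ge6\chi_0+2q-8$.
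\item If $q=5$ and $p\le9$, then $H^2+c_2(Q)>6\chi_0$.
\end{enumerate}
\end{thm}

Let $Z\subset Y$ be the zero set of a general $\al\in V$. After trivializing $H|_Z$, we regard $W:=U|_Z$ as a subspace of $\C^Z$. It has dimension $\chi_0$ by Lemma \ref{lem:zeros}.

\subsection{The curve $\al\wedge\be=0$}

\begin{prop}\label{prop:link}
The space $W$ is isotropic for a nondegenerate diagonal quadratic form on $\C^Z$, and
$$H^2+c_2(Q)\ge2p-4+2\dim W^2 .$$
\end{prop}
\begin{proof}
Let $\be\in V$ be general. The curve $C\in|H|$ defined by $\al\wedge\be=0$ is smooth by Kleiman's transversality theorem, and it is connected since $H$ is nef and big. Along $C$ the sections $\al$ and $\be$ span a line subbundle $\mathcal A\subset Q|_C$, and $\mathcal A=\OO_C(Z)$.

The quotient $\mathcal B=H|_C\otimes\mathcal A^{-1}$ is globally generated. If $\ga\in V$ maps to zero in $H^0(\mathcal B)$, then $\al\wedge\ga$ is a multiple of $\al\wedge\be$. So $h^0(\mathcal B)\ge q-2$ by \eqref{eq:cdf}. Let $Z'$ be the divisor of a general section of $\mathcal B$. It is reduced, and $|Z|+|Z'|=H^2$. The section $\varepsilon$ does not vanish at any point of $Z\cup Z'$.

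By adjunction, $\varepsilon st$ restricts to a holomorphic differential on $C$ for all $s,t\in U$. As $\mathcal A$ is globally generated, there is a rational function $f$ on $C$ with polar divisor $Z$. The residue theorem gives $\sum_{z\in Z}\operatorname{Res}_z(f\varepsilon st)=0$, which is the first assertion.

The same argument applies to $Z'$ and shows that $|Z'|\ge2\dim U|_{Z'}$. The kernel of $U\to U|_{Z'}$ has dimension at most $1+h^0(\mathcal A)$, so
$$|Z'|\ge2\bigl(p-1-h^0(\mathcal A)\bigr).$$
On the other hand, $Z$ imposes at least $\dim W^2$ conditions on $|K_C|$. Hence, by Riemann--Roch,
$$h^0(\mathcal A)\le|Z|+1-\dim W^2 .$$
Since $H^2+c_2(Q)=|Z'|+2|Z|$, the inequality follows.
\end{proof}

\subsection{The zeros of a general $1$-form}
As $\al$ varies in a suitable dense open set $V^\circ\subset V$, the sets $Z$ form an \'etale cover of $V^\circ$. This cover is connected, being open in a vector bundle over $Y$. After shrinking $V^\circ$, the monodromy preserves the partition of $Z$ into blocks (\S 2.2). So there are $m$ blocks, all with the same cardinality $n$ and the same value of $\rho:=\dim W|_B$.

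We have $m\rho\ge\chi_0$ and, by Lemma \ref{lem:kneser},
\begin{equation}\label{eq:blocks}
\dim W^2\ge m(2\rho-1).
\end{equation}
Since $W^2=\bigoplus(W|_B)^2$, each $W|_B$ is isotropic by Proposition \ref{prop:link}, and so $n\ge2\rho$. In particular $n\ge2$. As $U$ separates the points of $Z$, we obtain
\begin{equation}\label{eq:four}
n\ge2\rho\ge4 .
\end{equation}

\begin{prop}\label{prop:square}
If $q\ge6$, then $\dim W^2\ge2\chi_0-1$.
\end{prop}
\begin{proof}
By \eqref{eq:blocks} we may assume that $m\ge2$. A point $z\in Y$ defines a line $\ell_z$ in the space $\pp^{q-1}$ of directions of $V^*$, and $Z$ parametrizes the lines $\ell_z$ contained in the hyperplane $\al=0$. These lines are distinct.

Let $\mathcal L=\{(z,x):x\in\ell_z\}$, and let $T\subset\pp^{q-1}$ be the union of the $\ell_z$. The variety $T$ is nondegenerate and contains a two-dimensional family of lines. So it is a threefold, and $\mathcal L\to T$ is generically finite. No point lies on all the $\ell_z$, because $Z\ne\emptyset$.
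\medskip

\noindent{\bf Step 1:} {\em Any two lines of a block meet.}

The triples $(z,z',\al)$ such that $\ell_z$ and $\ell_{z'}$ are skew and lie in $\al=0$ form a vector bundle over an open subset of $Y\times Y$. Hence the monodromy is transitive on the pairs of skew lines of $Z$.

Suppose that some block contains a skew pair. Then every block does, and lines of different blocks always meet. Let $\Lambda\cong\pp^3$ be the span of a skew pair in one block. All the lines of the other blocks lie in $\Lambda$. Two of those are skew, so the lines of the first block lie in $\Lambda$ too.

Since $q\ge6$, there is then a form $\be$, independent of $\al$, that vanishes on $Z$. By Lemma \ref{lem:zeros} we have $\be\wedge V\subseteq\al\wedge V$. So there is an endomorphism $u$ of $V/\langle\al,\be\rangle$ with $\be\wedge\ga\equiv\al\wedge u(\ga)$ modulo $\al\wedge\be$. An eigenvector $\ga$ of $u$ gives a relation $(\be-t\al)\wedge(\ga+c\al)=0$ with $t,c\in\C$, contradicting \eqref{eq:cdf}.
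\medskip

Consider now the \'etale cover of $V^\circ$ formed by the triples $(z,z',\al)$ with $z\ne z'$ in $Z$. Let $\mathcal I$ be a component on which $z$ and $z'$ lie in the same block, and let $D\subset Y\times Y$ be the closure of its image. For $(z,z')\in D$ with $\ell_z\ne\ell_{z'}$, the two lines meet at a point $x$ and span a plane $\Pi$. The forms vanishing on $\Pi$ define a vector bundle of rank $q-3$ over this open subset of $D$. The part of this bundle lying over $V^\circ$ is irreducible and contains $\mathcal I$, so it equals $\mathcal I$.

Consequently $\dim D=3$, and \emph{two distinct points $z,z'\in Z$ with $(z,z')\in D$ always lie in the same block}. Moreover, at a general point of $\mathcal I$ the form $\al$ is general among those vanishing on $\Pi$.
\medskip

\noindent{\bf Step 2:} {\em The proposition holds if for some $\mathcal I$ the map $D\dashrightarrow\mathcal L$, $(z,z')\mapsto(z,x)$, is not dominant.}

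Let $\Gamma$ be the closure of the set of points $x$. The general fibres of the above map have positive dimension. Hence the image of $(z,z')\mapsto(z',x)$ has positive dimensional fibres over $\Gamma$. This image cannot be dense in $\mathcal L$, so it is a surface and $\dim\Gamma\le1$.

Since $\Gamma$ meets every $\ell_z$, it is a curve, and any two forms vanishing on $\Gamma$ have zero wedge product. By \eqref{eq:cdf}, $\Gamma$ spans at least a hyperplane, so $\deg\Gamma\ge q-2$.

The fibre of $D$ over a general $x\in\Gamma$ has dimension $2$, while the lines $\ell_z$ through $x$ form a family of dimension $1$. Thus the fibre contains a product $C''\times C'$ of irreducible curves, and each of these curves sweeps out $Y$ as $x$ varies.

We claim that the image of $C'$ spans the space $\pp^{q-2}$ of lines through $x$. Otherwise some nonzero $\be\in V$ vanishes along $C'$ as a section of $Q$. Then $\be$ is zero on the abelian subvariety $A'\subseteq A$ generated by a component of $\pi^{-1}(C')$ dominating $C'$. As $A$ has countably many abelian subvarieties, the same $A'$ occurs for infinitely many curves $C'$. Any two forms that are zero on $A'$ then have zero wedge product. By \eqref{eq:cdf}, the form $\be$ is the same up to a scalar for all these curves. So it vanishes on a dense subset of $Y$, which is absurd.

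Let $\al$ be general among the forms vanishing at $x$; it is then general in $V$. The block of a point of $Z\cap C''$ contains $Z\cap C'$, which is a general hyperplane section of $C'$. Hence $\rho\ge q-2$. The lines of this block meet pairwise and include three non coplanar lines through $x$, so they all pass through $x$. In this way each point of $\Gamma\cap\{\al=0\}$ is the common point of the lines of a block, and $m\ge q-2$. Since $p\le\binom q2$, \eqref{eq:blocks} gives
$$\dim W^2\ge(q-2)(2q-5)\ge(q-1)(q-2)\ge2\chi_0 .$$

\noindent{\bf Step 3:} {\em The map $D\dashrightarrow\mathcal L$ cannot be dominant for every $\mathcal I$.}

Assume that it is. Then, for any two lines $\ell_z,\ell_{z'}$ of a block, the pair $(z,x)$ is general in $\mathcal L$. In particular $x$ is a general point of $T$, and only finitely many lines of the family pass through it.

The lines of a block are coplanar or concurrent. In the latter case they are coplanar as well: a general hyperplane through $\Pi$ contains none of the finitely many lines through $x$ that do not lie in $\Pi$. So the block lies in the plane $\Pi$. Note that $\Pi$ contains only finitely many lines of the family, since $Z$ is finite.

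Let $a(u,v)\in V^*$ be a local lifting of the Albanese map at a point of $S$ over $z$, and let
$$O=\langle a_u,a_v,a_{uu},a_{uv},a_{vv}\rangle$$
be the osculating space. The points of $\ell_z$ are the classes of the vectors $\partial_\xi a$, with $\xi$ a tangent vector. At a general such point, the affine tangent space of $T$ is the $4$-dimensional space
\begin{equation}\label{eq:tangent}
\langle a_u,a_v,\partial_\xi a_u,\partial_\xi a_v\rangle\subseteq O .
\end{equation}

Suppose that $\dim O=4$. Then the tangent space of $T$ is constant along the general line of the family. The closure of a general fibre of the projective Gauss map of $T$ is a linear space \cite[\S 2]{GH}. The fibre through $x$ contains $\ell_z$ and $\ell_{z'}$, so it is $\Pi$. These fibres then form a one-dimensional family of planes, and the general line of our family lies in one of them. Thus $\Pi$ contains infinitely many lines of the family, a contradiction.

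So $\dim O=5$, and $O/\langle a_u,a_v\rangle$ is identified with the symmetric square of the tangent plane of $S$. The plane $\Pi$ is tangent to $T$ at every point $[\partial_\xi a]$ where $\ell_z$ meets another line of the block. By \eqref{eq:tangent}, $\Pi$ determines a nonzero element of the symmetric square, up to a scalar, that is divisible by each such $\xi$. Hence every line of the block meets the others in at most two points. If three of the lines formed a triangle, there could be no fourth one. By \eqref{eq:four}, the block therefore consists of at least four lines of $\Pi$ through $x$. It follows that the second fundamental form of $T$ at $x$ vanishes identically on the directions of $\Pi$.

Choose the coordinates so that $x=[a_u]$, and parametrize $T$ near $x$ by $b(u,v,t)=a_u+ta_v$. Modulo the tangent space \eqref{eq:tangent} we have at $x$
$$b_{tt}\equiv b_{tu}\equiv0,\qquad b_{tv}\equiv a_{vv}\not\equiv0,\qquad b_{uu}\equiv a_{uuu}.$$
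The directions of $\Pi$ include $\partial_t$, so they are spanned by $\partial_t$ and $\partial_u$. Hence $a_{uuu}\in O$. As $(z,x)$ is general in $\mathcal L$, we get $\partial_\xi^3a\in O$ for all $\xi$ at the general point of $S$. So all third derivatives of $a$ lie in $O$, and $O$ is constant. Thus $V^*=O$ and $q=5$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:castelnuovo}]
Whenever $\dim W^2\ge2\chi_0-1$, Proposition \ref{prop:link} gives
\begin{equation}\label{eq:final}
H^2+c_2(Q)\ge2p-6+4\chi_0=6\chi_0+2q-8 .
\end{equation}
So (1) follows from Proposition \ref{prop:square}.

In case (2) we have $\chi_0\le5$. Suppose that $H^2+c_2(Q)\le6\chi_0$. The restriction of $2H$ to a general curve of $|H|$ is special, so $H^2\ge3p-7=3\chi_0+5$ by Lemma \ref{lem:curve}. Also $c_2(Q)=mn\ge2m\rho\ge2\chi_0$. These inequalities force $m\rho=\chi_0=5$. Since $\rho\ge2$, we get $m=1$. Then \eqref{eq:final} holds by \eqref{eq:blocks}, a contradiction.
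\end{proof}

\section{Surfaces with $p_g<\binom q2$}

Recall that $p\le p_g$ is the rank of $w$ and that $e=p_g-p$. We consider the condition
\begin{equation}\tag{$*$}
p<\binom q2-\binom{\lfloor q/2\rfloor}2,\qquad\text{or}\qquad p<\binom q2\ \text{ and $\End(A)$ is commutative.}
\end{equation}
It holds in particular when $p_g$ lies in one of the two ranges of the Introduction.

\begin{thm}\label{thm:main}
Let $S$ be a minimal surface of general type with $q\ge5$ and no irrational pencil of genus $\ge2$. If $(*)$ holds and $e<(q-4)/3$, then the Gauss map and the canonical map of $S$ are birational.
\end{thm}

For $p_g=2q-3$ we have $e=0$ and $\dim\ker w=\binom{q-2}2>\binom{\lfloor q/2\rfloor}2$. So \cite[Theorem 6.1]{MPP2} is a special case. For arbitrary $e$ we have:

\begin{thm}\label{thm:two}
Let $S$ be a minimal surface of general type with $q\ge4$ and no irrational pencil of genus $\ge2$. Assume that $(*)$ holds and that $A$ is not isogenous to a power of an elliptic curve. Then $\deg\varphi\le2$. If $\deg\varphi=2$, then:
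\begin{enumerate}
\item the involution defined by $\varphi$ acts as $-1$ on $H^0(\Omega^1_S)$ and trivially on $H^0(K_S)$;
\item $K_S^2\le8\chi$ and $p_g\ge4q-11$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $C$ be a very general hyperelliptic curve of genus $q\ge5$ and let $S$ be its symmetric square. Then $w$ is an isomorphism, so $p_g=\binom q2$, $e=0$, and $S$ has no irrational pencil of genus $\ge2$. Moreover $\End(A)=\mathbb Z$. The canonical map has degree $4$ onto the symmetric square of $\pp^1$. So the bound $\binom q2$ cannot be raised in either theorem.

The general Schoen surface has $q=4$, $p_g=5$, $e=0$ and $\deg\varphi=2$ \cite{CMR}. So the inequality $3e\ge q-4$ obtained below for Gauss maps of degree $\ge 2$ with nonzero trace becomes an equality at $q=4$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
By $(*)$ and Theorem \ref{thm:zerotrace}, the trace of $\psi$ is not zero. Suppose that $d\ge2$. Then Lemma \ref{lem:noether} gives
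$$H^2+c_2(Q)\le6\chi=6\chi_0+6e .$$
If $q\ge6$, Theorem \ref{thm:castelnuovo} (1) yields $3e\ge q-4$, against the assumption. If $q=5$, then $e=0$ and $p\le9$, and we contradict Theorem \ref{thm:castelnuovo} (2). Hence $\psi$ is birational, and so is $\varphi$. \qed

\subsection{Proof of Theorem \ref{thm:two}}
Again by Theorem \ref{thm:zerotrace}, the trace of $\psi$ is not zero, so $p_g(Y)>0$. A desingularization $\Sigma$ of the canonical image dominates $Y$, and hence $p_g(\Sigma)>0$. By \cite[Th\'eor\`eme 3.1]{Be}, we have $p_g(\Sigma)=p_g$ and $\Sigma$ is mapped birationally onto the canonical image of $S$ by its own canonical system. The degree of this image is therefore at least $3p_g-7$. With the Miyaoka--Yau inequality we obtain
\begin{equation}\label{eq:degree}
(3p_g-7)\deg\varphi\le K_S^2\le9(p_g-q+1).
\end{equation}
As $q\ge4$, this gives $\deg\varphi\le2$.

Assume that $\deg\varphi=2$ and let $\iota$ be the corresponding involution. It acts trivially on $H^0(K_S)$, because $p_g(\Sigma)=p_g$. Since $\psi\circ\iota=\psi$, it acts on $V$ as $\pm1$ by Lemma \ref{lem:scalar}.

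Suppose that the sign is $+$. Then $\iota$ acts trivially on all the groups $H^i(\OO_S)$ and $H^i(K_S)$. Its holomorphic Lefschetz number is $\chi\ne0$, so it has a fixed point, and therefore $a\circ\iota=a$. The anti-invariant part $\mathcal F$ of $a_*\OO_S(K_S)$ is then a nonzero direct summand with no cohomology. By \cite{GL}, the locus $\{\eta\in\Pic^0(S):h^1(K_S+\eta)>0\}$ has dimension $\le1$, because $S$ has no irrational pencil of genus $\ge2$. Hence $a_*\OO_S(K_S)$ is M-regular in the sense of \cite{PP}, and so is $\mathcal F$. A nonzero M-regular sheaf is continuously globally generated \cite[Proposition 2.13]{PP}, so its general twist has sections and its Euler characteristic is positive. This contradiction proves (1).

Let $R$ be the union of the fixed curves of $\iota$. By (1) it is contracted by $a$, so $R^2\le0$. Let $\tau_+$ and $\tau_-$ be the signatures of the two eigenspaces of $\iota$ on $H^2(S,\R)$. The anti-invariant one consists of $(1,1)$-classes orthogonal to $K_S$, so $\tau_-\le0$. The $G$-signature theorem \cite[\S 6]{AS} gives $\tau_+-\tau_-=R^2$. Therefore
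$$K_S^2-8\chi=\tau_++\tau_-=R^2+2\tau_-\le0 .$$
Combining this with the first inequality of \eqref{eq:degree}, we get $p_g\ge4q-11$. \qed

\end{document}
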